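\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title[Multiple base loci and canonical forms]{Multiple base loci and canonical forms\\ in the Waring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

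Let $V$ be the space of complex forms of degree $d$ in $n+1$ variables, and set
$$N=\binom{n+d}{n},\qquad r=\frac N{n+1}.$$
A general form can be a sum of $s$ powers of linear forms in a unique way only if $s=r$. Three instances are classical, and are due to Sylvester, Hilbert, Richmond and Palatini:
\begin{itemize}
\item binary forms of odd degree;
\item quaternary cubics, with $s=5$;
\item ternary quintics, with $s=7$.
\end{itemize}
Mella showed that there are no others with $d>n$, \cite{Me1}, and none with $d\ge5$ and $n\ge3$ under a divisibility hypothesis, \cite{Me2}. The classification was completed by Galuppi and Mella.

\begin{Th}[\cite{GM}]\label{th:GM}
For $d\ge2$, a general form has a unique decomposition as a sum of $d$th powers only in the cases listed above.
\end{Th}

When powers alone do not give uniqueness, the traditional remedy is to allow a remainder. For instance a general cubic is in a unique way the sum of $n+1$ cubes and of a cubic in $x_2,\dots,x_n$, \cite{Rei}; see \cite{Rez} for more on such expressions. We call an irreducible subvariety $Y\subset V$ a \emph{canonical form with $s$ free powers} if a general $f\in V$ has exactly one expression
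$$f=\ell_1^d+\dots+\ell_s^d+g,\qquad g\in Y,$$
up to the order of the powers. Nothing else is assumed on $Y$. Necessarily $s(n+1)+\dim Y=N$. Let $s(n,d)$ be the largest $s$ for which such a $Y$ exists.

For $n\ge2$ and $d\ge3$, Theorem \ref{th:GM} says that $s(n,d)<r$, with two exceptions. It does not exclude $s(n,d)=r-1$, and it gives no information when $r$ is not an integer. We prove that uniqueness fails long before $r$, whatever the remainder, and with no divisibility hypothesis.

\begin{Th}\label{th:main} Let $n\ge2$ and $d\ge3$.
\begin{itemize}
\item[(i)] For every $d$ there is an $n_0(d)$ such that
$$s(n,d)<2\left(\tfrac23\right)^d r\qquad\text{for all }n\ge n_0(d).$$
\item[(ii)] The ratio $s(n,d)/r$ tends to $0$ as $d\to\infty$, uniformly in $n$.
\end{itemize}
In particular $s(n,d)<\frac{16}{27}\,r$ for all but finitely many pairs $(n,d)$.
\end{Th}

Thus, outside finitely many cases, the remainder carries more than $40\%$ of the parameters, and in large degree it carries almost all of them. We have not determined the finite exceptional set, so for $Y=\{0\}$ and small $(n,d)$ Theorem \ref{th:GM} is not superseded. In the range $d>n$ there is also a bound without exceptions.

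\begin{Th}\label{th:explicit}
If $n\ge3$, every canonical form with at least one free power has $\dim Y\ge\binom{d-1}{n}$. For ternary forms
$$\left\lfloor\frac{d+1}2\right\rfloor\le s(2,d)\le\frac{3d-1}2 .$$
\end{Th}

The upper bound is attained by ternary quintics.

Our proofs do not use the Alexander--Hirschowitz theorem, or any other knowledge of the dimensions of secant varieties, and they apply to tensors as well. Hauenstein, Oeding, Ottaviani and Sommese conjectured in \cite{HOOS} that a general tensor has a unique decomposition only in the formats $(2,k,k)$, $(3,4,5)$ and $(2,2,2,3)$. We obtain this conjecture for three large factors of comparable size.

\begin{Th}\label{th:tensor}
For all but finitely many $a\le b\le c\le 3a$, a general tensor in $\C^a\otimes\C^b\otimes\C^c$ has no unique decomposition into tensors of rank one. More precisely, a canonical form with $s$ free summands of rank one has $s<\frac78\cdot\frac{abc}{a+b+c-2}$.
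\end{Th}

Here is the idea. In \cite{Me1}, \cite{Me2} and \cite{GM} uniqueness is turned into a Cremona transformation of $\P^n$, whose base locus is hard to control. We work on $\P(V)$ instead. A canonical form with $s$ free powers produces a linear system of some degree $sw$ that contains the Veronese variety in its base locus with multiplicity at least $(s-1)w$. We show that not even one such hypersurface exists. To this end we compute the mean curvature form of the hypersurface along random translates of the cone over the Veronese variety. A power of moderate size added to a Gaussian form cannot be detected, so these translates meet the hypersurface as often as a random subvariety would. This is incompatible with the multiplicity.

Several ingredients come from earlier work. Lemma \ref{le:lin} is the degeneration to tangential projections of \cite{CMR} and \cite{Me1}. The second moment computation for a Gaussian tensor with a rank one perturbation follows \cite{MRZ}, and its truncation follows \cite{PWB}. The use of polyhedral subdivisions is in the spirit of \cite{Dr}. Theorem \ref{th:explicit} adapts the argument of \cite{Me1}, together with the infinitesimal Bertini argument of \cite{CC}.

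Section \ref{sec:not} constructs the hypersurface and collects the facts we need on Gaussian vectors. Section \ref{sec:base} bounds its degree when $d$ is fixed. Section \ref{sec:large} treats large $d$ and contains the proofs of the three theorems.

\section{Notations and preliminaries}\label{sec:not}

We treat forms and tensors together. Let $W=W_1\oplus\dots\oplus W_h$ be an orthogonal sum of Hermitian spaces of dimensions $m_i\ge2$, and let $d_1,\dots,d_h$ be positive integers. Set
$$V=\bigotimes_i\Sym^{d_i}W_i,\quad N=\dim V,\quad d=\sum d_i,\quad m=\sum m_i,\quad
\bar m=d\prod_i\Big(\frac{m_i}{d_i}\Big)^{d_i/d}.$$
Let $X\subset V$ be the affine cone of the vectors $\ell_1^{d_1}\otimes\dots\otimes\ell_h^{d_h}$. Forms correspond to $h=1$, and then $\bar m=m=n+1$. An irreducible $Y\subset V$ is a canonical form with $s\ge1$ free summands if addition gives a birational map $X^{(s)}\times Y\to V$, where $X^{(s)}$ is the symmetric product.

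First we replace the remainder by a linear one.

\begin{lemma}\label{le:lin}
Let $Y$ be a canonical form with $s$ free summands, and let $0\le j<s$. For general $g\in Y$ and $x_1,\dots,x_j\in X$ put
$$\Sigma_j=T_gY+T_{x_1}X+\dots+T_{x_j}X\subset V.$$
Then addition gives a birational map $X^{(s-j)}\to V/\Sigma_j$.
\end{lemma}

\begin{proof}
For general $g,x_1,\dots,x_s$ we have $V=T_gY\oplus\bigoplus T_{x_i}X$. Hence the map
$$a_0:\Sigma_j\times X^{s-j}\to V,\qquad(\eta,x_{j+1},\dots,x_s)\mapsto\eta+\sum_{i>j}x_i,$$
is dominant and generically finite. Take a holomorphic chart of $Y\times X^j$, centred at $(g,x_1,\dots,x_j)$ and defined near $0\in\Sigma_j$, whose composition $\gamma$ with addition satisfies $\gamma(\eta)=\gamma(0)+\eta+O(|\eta|^2)$. The maps
$$a_t=\frac{\gamma(t\eta)+\sum_{i>j}tx_i-\gamma(0)}t$$
converge to $a_0$ as $t\to0$. Suppose that a general $v$ has two preimages under $a_0$ that do not differ by a permutation. By the implicit function theorem they persist for $a_t$, for small $t$ and all targets near $v$. This gives two different expressions for all forms in an open set, a contradiction.
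\end{proof}

\begin{definition}
A polynomial $F$ on $V$ has \emph{width at most $w$} if $F(v+\lambda x)$ has degree at most $w$ in $\lambda$ for all $v\in V$ and $x\in X$. Equivalently $\partial_x^{w+1}F=0$ for all $x\in X$. A polynomial on a quotient of $V$ is regarded as a polynomial on $V$.
\end{definition}

A homogeneous $F$ of degree $D$ has width at most $w$ exactly when it has multiplicity at least $D-w$ along $X$. This follows from $F(v+\lambda x)=\lambda^DF(x+v/\lambda)$.

\begin{proposition}\label{pro:bridge}
Suppose there is a canonical form with $s$ free summands. Then there are a quotient $V/\Sigma$ of dimension $s\dim X$, an integer $w\ge1$, and a nonzero homogeneous polynomial $F$ on $V/\Sigma$ of degree $sw$ and width at most $w$.
\end{proposition}

\begin{proof}
Take $\Sigma=\Sigma_0$ in Lemma \ref{le:lin}, and let $a:X^s\to V/\Sigma$ be addition. Choose a nonconstant rational function $\rho$ on $\P(X)$. The function $\prod\rho([x_i])$ is symmetric and invariant under scaling. So it equals $(F/F')\circ a$, with $F$ and $F'$ coprime and homogeneous of the same degree $D>0$.

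Fix general $x_1,\dots,x_s$, and let $\lambda\in(\C^*)^s$ be arbitrary. The tangent spaces to $X$ at $x_i$ and at $\lambda_ix_i$ coincide, so $a$ is a local biholomorphism at $(\lambda_ix_i)_i$. Therefore $F/F'$ is holomorphic and nowhere zero near $\sum\lambda_ix_i$. As $F$ and $F'$ are coprime, $F$ does not vanish at this point. The polynomial $\lambda\mapsto F(\sum\lambda_ix_i)$ has then no zero on the torus, so it is a monomial. By symmetry its exponents are all equal, say to $w$. Thus $D=sw$ and, identically on $X^s$,
\begin{equation}\label{eq:mono}
F\Big(\sum\lambda_ix_i\Big)=(\lambda_1\cdots\lambda_s)^w\,F\Big(\sum x_i\Big).
\end{equation}

Let $x_1(t)=x_1+t\xi+\cdots$ be an arc in $X$. By (\ref{eq:mono}), $F$ vanishes to order at least $(s-1)w$ along the arc $x_1(t)+t(x_2+\dots+x_s)$. The tangent vector $\xi+x_2+\dots+x_s$ is general in $V/\Sigma$, because $T_{x_1}X\times X^{s-1}\to V/\Sigma$ is dominant. Hence $F$ has multiplicity at least $D-w$ at a general point of $X$, and so at every point of $X$.
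\end{proof}

A \emph{Gaussian vector} in a Hermitian space has independent complex normal coordinates of mean $0$ and variance $1$ in an orthonormal basis. We use three standard facts. For the first two see \cite[Chapters 3--6]{Ja}.

\smallskip\noindent
(G1) If $f$ is a polynomial of degree at most $k$ in Gaussian variables and their conjugates, then $\|f\|_p\le C_{p,k}\|f\|_2$ and $\Prob(|f|\ge a\|f\|_2)\le C_k\exp(-c_ka^{2/k})$.

\smallskip\noindent
(G2) If $u$ is Gaussian, the law of $u+y$ has density
$$L_y(u)=\exp(2\re\ip{u,y}-|y|^2)=\sum_k\frac{\wick{(2\re\ip{u,y})^k}}{k!}$$
with respect to that of $u$. Colons denote Wick products, so this is the expansion by Hermite degree. The $k$th terms of $L_y$ and $L_{y'}$ have scalar product $(2\re\ip{y,y'})^k/k!$.

\smallskip\noindent
(G3) Let $Z=\sum u_{1,i_1}\cdots u_{k,i_k}B_{i_1\dots i_k}$, where the $u_1,\dots,u_k$ are independent Gaussian vectors and the $B_{i_1\dots i_k}$ are matrices. A \emph{flattening} is one of the $2^k$ block matrices $B^\flat$ obtained by using each $i_a$ either as a row index or as a column index. For even $p$ the Schatten norms satisfy
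$$\E\|Z\|_{S_p}^p\le C_{p,k}\max\|B^\flat\|_{S_p}^p .$$
This is the iterated noncommutative Khintchine inequality, see \cite{HP} and \cite{BLNH}.

\smallskip
We also need two consequences of the Wick expansion. Let $\ell$ be Gaussian in $\C^m$. For any tensor $\tau$,
\begin{equation}\label{eq:trace}
\E\,|\ip{\ell^{\otimes p}\otimes\bar\ell^{\otimes q},\tau}|^2\le C_{p,q}\,m^{\min(p,q)}|\tau|^2 .
\end{equation}
Indeed the Wick coefficients of this polynomial are obtained from $\tau$ by at most $\min(p,q)$ partial traces, and a partial trace has norm $\sqrt m$.

For a homogeneous holomorphic polynomial $f$, let $\Gamma_i(f)$ be the Gram matrix in $L^2$ of the derivatives $\partial_{\alpha_1}\cdots\partial_{\alpha_i}f$, where $\alpha\in\{1,\dots,m\}^i$. Its entries are the means of the mixed derivatives of $|f|^2$. So Parseval's identity gives, for two such polynomials,
\begin{equation}\label{eq:gram}
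\E\,|f|^2|g|^2=\sum_{i\ge0}\frac1{i!^2}\tr\big(\Gamma_i(f)\Gamma_i(g)\big).
\end{equation}

\section{Linear systems with a multiple base locus}\label{sec:base}

For $\beta>0$ and $d\ge3$ put
$$\theta(\beta,d)=\frac{32\beta^3}{27(1+\beta)}\,(1-e^{-\beta})^{d-3}.$$

\begin{theorem}\label{th:width}
Fix $d_1,\dots,d_h$ with $d\ge3$, and positive numbers $\beta$ and $C_0$. Assume that $m\le C_0\bar m$ and that $m$ is large enough in terms of these data. Let $V/\Sigma$ be a quotient of dimension at least $\theta(\beta,d)N$. Then every nonzero homogeneous polynomial $F$ on $V/\Sigma$ of degree $D>0$ and width at most $w$ satisfies
$$D<w\,\frac{\dim V/\Sigma}{\beta\,\bar m}.$$
\end{theorem}

\begin{proof}
The hypothesis gives $m_i\asymp\bar m\asymp m$ and $N\asymp m^d$. All constants below are independent of $m$, $\Sigma$ and $F$. A quantity is called \emph{negligible} if it is $O(m^{-k})$ for every $k$. Write $\theta=\theta(\beta,d)$ and $\dim V/\Sigma=\delta N$, so that $\theta\le\delta\le1$.

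We begin with a numerical inequality. For $y>0$ we have $1-e^{-y}<2y/(2+y)$ and $y/(1+y)^3\le4/27$. Hence for $0<q\le1$
$$\frac{(1-e^{-2\beta q/(1+q)})^d}{q^2}<\frac{8\beta^3q}{(1+(1+\beta)q)^3}\,(1-e^{-\beta})^{d-3}\le\theta .$$
The left hand side extends continuously by $0$ to $q=0$. By compactness we can fix $\beta'>\beta$ such that
\begin{equation}\label{eq:num}
1-e^{-2\beta' q/(1+q)}<(\theta q^2)^{1/d}\qquad\text{for }0<q\le1 .
\end{equation}
Fix $\epsilon>0$ with $(1+\epsilon)\beta<\beta'$, and put $T=\beta'\bar m$ and $t=T/\delta$. Both are of order $m$.

Let $U\subset V$ be the orthogonal complement of $\Sigma$, and $P$ the orthogonal projection onto $U$. Let $u,u^*\in U$ and $\ell=(\ell_i)\in W$ be independent Gaussian vectors. Let $x=x(\ell)\in X$ be the constant multiple of $\bigotimes\ell_i^{d_i}$ with $\E|x|^2=1$. It is an orthogonal projection of $\ell^{\otimes d}$ multiplied by a scalar of order $m^{-d/2}$. For $e\in V$ define the polynomial $\hat e(\ell)=\sqrt N\ip{x,e}$. By Schur's lemma $\E|\hat e|^2=|e|^2$, and therefore $\E|\nabla\hat e|^2=d|e|^2$. Set
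$$y=\sqrt t\,Px,\qquad A=\frac Nd\sum_{\alpha=1}^m(\partial_\alpha x)(\partial_\alpha x)^*,\qquad M(u)=\E_\ell\,[L_y(u)A].$$
The operators $A$ and $M(u)$ on $V$ are positive semidefinite, and $\E A=I$.

Now consider the smooth plurisubharmonic function
$$\varphi(v)=\E\log|F(v+\sqrt\epsilon\,u^*)|^2 ,$$
which depends only on $Pv$. Let $\Theta(v)\succeq0$ be its complex Hessian.

\begin{claim}\label{cl:hess}
We have $\tr\Theta\le ND/\epsilon$ everywhere, and
$$\E\tr\Theta(u)=\frac D{1+\epsilon},\qquad \E\tr\big(\Theta(u)M(u)\big)\le\frac{Nw}t .$$
\end{claim}

\begin{proof}[Proof of the claim]
On a line in a unit direction $e\in U$, and not contained in $\{F=0\}$, the Laplacian $\partial\bar\partial\log|F|^2$ is $\pi$ times the sum of at most $D$ Dirac masses. The density of the component of $\sqrt\epsilon\,u^*$ along $e$ is at most $1/\pi\epsilon$. Hence $\ip{\Theta e,e}\le D/\epsilon$, which gives the first statement.

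By homogeneity $\E\log|F(\sqrt\sigma u)|^2=D\log\sigma+\text{const}$. By the heat equation its derivative at $\sigma=1+\epsilon$ is $\E\tr\Theta(u)$.

Finally let $\psi(\sigma)=\E\,\varphi(u+\sqrt t\,x(\sqrt\sigma\ell))$. The polynomial $\lambda\mapsto F(v+\sqrt t\,\lambda^dx)$ has degree at most $dw$, and the law of $\ell$ is invariant under scalars of modulus one. So Jensen's formula gives $\psi(\sigma)-\psi(1)\le dw\log\sigma$ for $\sigma\ge1$. By the heat equation in the variable $\ell$, and by (G2),
$$dw\ge\psi'(1)=\frac{td}N\,\E\tr\big(\Theta(u+y)A\big)=\frac{td}N\,\E\tr\big(\Theta(u)M(u)\big).\qedhere$$
\end{proof}

We shall prove that
\begin{equation}\label{eq:goal}
M(u)\succeq(1-o(1))\,I\qquad\text{outside a set of probability }O(N^{-2}).
\end{equation}
This is enough. Indeed (\ref{eq:goal}) and Claim \ref{cl:hess} give
$$(1-o(1))\frac D{1+\epsilon}\le\frac{Nw}t=w\,\frac{\dim V/\Sigma}{\beta'\bar m},$$
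and the theorem follows from the choice of $\epsilon$.

By invariance of the law of $\ell$ under scalars of modulus one, the Hermite components of $M$ of odd degree vanish, and the one of degree $2j$ is
$$M_j=\frac{t^j}{j!^2}\,\E_\ell\big[\wick{|\ip{x,u}|^{2j}}\,A\big].$$
Here the Wick product is taken in the variable $u$. In particular $M_0=I$. We first bound the components of low degree.

\begin{claim}\label{cl:low}
Outside a set of negligible probability $M_1\succeq-Cm^{-1/4}I$. For each fixed $j\ge2$, outside such a set $\|M_j\|\le m^{-1/4}$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $e\in V$ be a unit vector and put $\Gamma_i'=\sum_\alpha\Gamma_i(\partial_\alpha\hat e)$. This matrix is positive semidefinite with bounded trace. By (\ref{eq:gram}),
$$\ip{M_1e,e}=\frac t{dN}\sum_{i=0}^{d-1}\frac1{i!^2}\tr\Big(\big(\Gamma_i(\hat u)-\E_u\Gamma_i(\hat u)\big)\Gamma_i'\Big).$$
Since $t/N\asymp m^{1-d}$, it suffices to show that $\Gamma_i(\hat u)-\E_u\Gamma_i(\hat u)\succeq-Cm^{d-5/4}$ for each $i$.

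The mean $\E_u\Gamma_i(\hat u)$ can only increase if $\hat u$ is replaced by a Gaussian vector in the space of all forms of degree $d$ on $W$. It then becomes a multiple of the projector onto $\Sym^iW$, with trace $O(m^d)$. So $\|\E_u\Gamma_i(\hat u)\|=O(m^{d-i})$. As $\Gamma_i(\hat u)\succeq0$, this settles $i\ge2$.

For $i=0$ we have $\Gamma_0(\hat u)=|u|^2$. By Bernstein's inequality it deviates from its mean by more than $m^{d-5/4}$ with probability at most $2\exp(-cm^{d-5/2})$. For $i=1$ take a unit vector $\xi\in W$. The Hermitian form $u\mapsto\E_\ell|\partial_\xi\hat u|^2$ has eigenvalues in $[0,d]$ and trace $O(m^{d-1})$. So a deviation of $m^{d-5/4}$ has probability at most $2\exp(-cm^{d-3/2})$. A union bound over a $\frac14$-net of the unit sphere, which has $e^{O(m)}$ points, settles this case too.

Let now $j\ge2$. Take independent copies $u_1,\dots,u_{2j}$ of $u$, and realize $u$ as $\sum u_a/\sqrt{2j}$. Up to a constant factor, $M_j$ is the conditional expectation, given $u$, of
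$$Z=t^j\,\E_\ell\Big[\prod_{a\le j}\ip{x,u_a}\prod_{a>j}\overline{\ip{x,u_a}}\;A\Big].$$
So the moments of $\|M_j\|$ are bounded by constant multiples of those of $\|Z\|$. A flattening of $Z$ is a compression of the matrix $\frac{t^jN}d\,\E\sum_\alpha\xi_\alpha\otimes\zeta_\alpha$, where for some $0\le a,b\le j$
$$\xi_\alpha=x^{\otimes a}\otimes\bar x^{\otimes b}\otimes\partial_\alpha x,\qquad
\zeta_\alpha=x^{\otimes(j-a)}\otimes\bar x^{\otimes(j-b)}\otimes\overline{\partial_\alpha x}.$$
The vector $\xi_\alpha$ has bidegree $(p,q)=(ad+d-1,\,bd)$ in $(\ell,\bar\ell)$. Since $p\ne q$, we have $\min(p,q)\le d(a+b+1)/2-1$. Apply (\ref{eq:trace}) to the slices of a unit tensor $\tau$ indexed by $\alpha$, whose squared norms add up to $1$. We get
$$\E\sum_\alpha|\ip{\xi_\alpha,\tau}|^2\le Cm^{-d(a+b+1)}m^{\min(p,q)}\le Cm^{-d(a+b+1)/2-1}.$$
The same holds for $\zeta_\alpha$ with $2j-a-b$ in place of $a+b$. By Cauchy--Schwarz every flattening has operator norm at most
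$$Cm^{j+d}\,m^{-d(j+1)/2-1}=Cm^{-(j-1)(d-2)/2}\le Cm^{-1/2}.$$
Now (G3) gives $\E\|M_j\|^k\le C_kN^{2j+1}m^{-k/2}$ for every even $k$, and Markov's inequality concludes.
\end{proof}

To handle the components of high degree we truncate. The polynomial $|Px|^2$ has mean $\delta$. Its variance is $O(1/m)$ by the Gaussian Poincar\'e inequality, because the differential of $x(\ell)$ has operator norm $O(|\ell|^{d-1}m^{-d/2})$. Let $S$ be the set of $\ell$ with
$$\big||Px|^2-\delta\big|\le m^{-1/4}\qquad\text{and}\qquad\big||\ell_i|^2/m_i-1\big|\le m^{-1/4}\ \text{ for all }i.$$
By (G1) its complement has negligible probability. On $S$ we have $|x|=1+o(1)$ and $|y|^2=T+o(m)$. Define
$$\tilde L(u)=L_y(u)\,\mathbf 1\{\ell\in S,\ \re\ip{u,y}\le|y|^2+m^{3/4}\},\qquad\tilde M(u)=\E_\ell[\tilde L(u)A]\preceq M(u).$$
Let $\ell'$ be an independent copy of $\ell$, mark the corresponding objects with a prime, and set $z=\ip{y,y'}$. Note that
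\begin{equation}\label{eq:z}
\E|z|^2=t^2\delta/N=O(1/m).
\end{equation}

\begin{claim}\label{cl:overlap}
The quantity $\E\,[\tilde L\tilde L'\,\mathbf 1\{|z|>1\}]$ is negligible.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $\ell,\ell'\in S$. Put $Q=|z|/T$, so that $Q\le1+o(1)$. We have
\begin{equation}\label{eq:two}
\E_u\tilde L\tilde L'\le e^{2TQ}\qquad\text{and}\qquad\E_u\tilde L\tilde L'\le\exp\Big(\frac{2TQ}{1+Q}+o(m)\Big).
\end{equation}
The first bound is (G2). For the second, let $H=2\re\ip{u,y+y'}$ and $\gamma=1/(1+Q)$. On the support of $\tilde L\tilde L'$ we have $H\le4T+o(m)$. Hence
$$\E_u\tilde L\tilde L'\le e^{-2T+4(1-\gamma)T+o(m)}\,\E_ue^{\gamma H},$$
and $\log\E_ue^{\gamma H}=\gamma^2|y+y'|^2\le2\gamma T+o(m)$.

Fix $\ell'$ and let $e=Px'/|Px'|$. Then $|\ip{x,e}|=(1+o(1))\sqrt\delta\,Q$. The polynomial $\ip{x,e}$ has $L^2$ norm $N^{-1/2}$, so (G1) gives $\Prob(\ell\in S,\ Q\ge q)\le C\exp(-cmq^{2/d})$. By the first bound in (\ref{eq:two}), the range $q\le Q\le2q$ contributes at most $C\exp(4Tq-cmq^{2/d})$. Since $d\ge3$, there is a constant $q_0>0$ such that the whole range $1/T<Q\le q_0$ contributes $O(\exp(-c'm^{1/3}))$.

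For a fixed $q\in[q_0,1)$ we need the exact exponential rate. The vectors $\ell_i/|\ell_i|$ are uniformly distributed on the unit spheres. Schur's lemma for $\bigotimes\Sym^{kd_i}W_i$ gives
$$\E\,|\ip{x/|x|,e}|^{2k}\le\prod_i\binom{m_i+kd_i-1}{kd_i}^{-1}.$$
Set $b_i=kd_i/(m_i+kd_i)$, and choose $k\asymp m$ such that $\prod b_i^{d_i}=\theta q^2+o(1)$. By Stirling's formula the $i$th binomial coefficient is $b_i^{-kd_i}(1-b_i)^{-m_i}e^{o(m)}$. So Markov's inequality yields
$$\Prob(\ell\in S,\ Q\ge q)\le e^{o(m)}\prod_i(1-b_i)^{m_i}\le e^{o(m)}\big(1-(\theta q^2)^{1/d}\big)^{\bar m}.$$
For the last step expand the logarithms, and use the inequality of the means $\sum_im_ib_i^p\ge\bar m\,(\prod b_i^{d_i})^{p/d}$ for each $p\ge1$.

By (\ref{eq:num}), the function $2\beta'q/(1+q)+\log(1-(\theta q^2)^{1/d})$ is bounded above by a negative constant on $[q_0,1)$. Cut $[q_0,1+o(1)]$ into a fixed number of sufficiently short intervals and apply the second bound in (\ref{eq:two}) to each of them. Each contributes $O(e^{-cm})$.
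\end{proof}

We can now prove (\ref{eq:goal}). Let $K=5d$. A superscript $\le$ denotes the part of Hermite degree at most $2K$, and $\|\cdot\|_2$ is the $L^2$ norm built on the Hilbert--Schmidt norm. If $f$ is a Hermite polynomial of norm one and degree at most $2K$, then by (G2)
$$\E[f\cdot(M-\tilde M)]=\E\big[f(u+y)\,A\,\mathbf 1\{\ell\notin S\text{ or }\re\ip{u,y}>m^{3/4}\}\big].$$
The event on the right has negligible probability. The $L^2$ norm of $f(u+y)A$, and the number of such $f$ in a basis, are bounded by a fixed power of $m$. Hence $\|M^\le-\tilde M^\le\|_2$ is negligible.

By (G2) again,
$$\|M^\le\|_2^2=\E\Big[\tr(AA')\sum_{k\le2K}\frac{(2\re z)^k}{k!}\Big].$$
On the other hand $\tr(AA')\ge0$, and it is $O(N^2)$ on $S\times S$. So Claim \ref{cl:overlap} gives, up to a negligible error,
$$\|\tilde M\|_2^2\le\E\big[\tr(AA')\,e^{2\re z}\,\mathbf 1\{|z|\le1\}\big].$$
Subtracting, and using (\ref{eq:z}) and (G1), we find up to a negligible error
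$$\|\tilde M-M^\le\|_2^2\le C\,\E\big[\tr(AA')|z|^{2K+1}\big]\le CN^2m^{-K-1/2}=O(N^{-3}).$$
Therefore $\|\tilde M-M^\le\|\le m^{-1/4}$ outside a set of probability $O(N^{-2})$. Since $M\succeq\tilde M$ and $M^\le=I+M_1+\dots+M_K$, Claim \ref{cl:low} gives (\ref{eq:goal}).
\end{proof}

\section{Forms of large degree}\label{sec:large}

In the next two proofs $V$ is the space of forms of degree $d$ in $m=n+1$ variables. When $m$ and $d$ are both large, we reduce to a fixed degree by a toric degeneration.

\begin{proposition}\label{pro:toric}
For every $\beta>0$, a nonzero homogeneous polynomial $F$ on $V$ of width at most $w$ has degree at most $(1+o(1))\,wN/(\beta m)$. Here $o(1)$ tends to zero as $\min(m,d)\to\infty$, independently of $F$ and $w$.
\end{proposition}

\begin{proof}
Fix $k\ge3$ with $\theta(\beta,k)\le1$. Use coordinates $v_a$, with $a\in\mathbb N^m$ and $|a|=d$, in which $\ell^d=(\ell^a)_a$. Give $v_a$ the weight $\omega(a)=\sum a_i^2$, and let $F_0$ be the part of $F$ of highest weight. Up to a scalar factor, $F_0$ is the limit of $F((\tau^{-\omega(a)}v_a)_a)$ as $\tau\to0$. The latter polynomial has degree at most $w$ in each direction $(\tau^{\omega(a)}\ell^a)_a$.

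For $b\in\mathbb N^m$ with $|b|=d-k$, let $\Delta_b$ be the set of $a$ with $a-b\in\{0,1\}^m$. Rescaling the coordinates of $\ell$ by powers of $\tau$, we obtain the directions
$$\big(\tau^{\sum(a_i-b_i)(a_i-b_i-1)}\,\ell^a\big)_a .$$
As $\tau\to0$ these tend to the vector supported on $\Delta_b$ with coordinates $\ell^b\ell^{a-b}$. So $F_0$ has degree at most $w$ in that direction.

Give general values to the variables outside $\Delta_b$, and take the part of top degree of $F_0$ in the remaining ones. The result is a polynomial of width at most $w$ on the space of forms of degree $k$, involving only the squarefree coordinates. Let $\prod v_a^{e_a}$ be a monomial of $F_0$. By Theorem \ref{th:width} with $\Sigma=0$,
\begin{equation}\label{eq:cell}
\sum_{a\in\Delta_b}e_a\le\frac w{\beta m}\binom{m+k-1}k
\end{equation}
for $m$ large. The same limit of directions, taken with $b=a$, shows that $e_a\le w$ for all $a$.

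Let $\sigma(a)$ be the number of nonzero entries of $a$. There are $\binom mj\binom{d-1}{j-1}$ exponents with $\sigma(a)=j$. Hence those with $\sigma(a)<k$ number $O(N/md)$, and they contribute $o(wN/m)$ to the degree. Every other $a$ lies in $\binom{\sigma(a)}k$ of the sets $\Delta_b$, and for these $\sigma(b)\le\sigma(a)$. Therefore
\begin{equation}\label{eq:cover}
\sum_{\sigma(a)\ge k}e_a\le\sum_bc_b\sum_{a\in\Delta_b}e_a,\qquad c_b=\binom{\max(\sigma(b),k)}k^{-1}.
\end{equation}
For uniformly chosen $b$, the variable $\sigma(b)$ is hypergeometric with mean $\mu\sim md/(m+d)$, which tends to infinity. It satisfies $\Prob(\sigma(b)\le(1-\eta)\mu)\le e^{-\eta^2\mu/2}$, see \cite{Ho}. So the mean of $c_b$ is at most $(1+o(1))\,k!/\mu^k$. The number of $b$ is asymptotic to $N(d/(m+d))^k$. Thus $\sum c_b\le(1+o(1))N\,k!/m^k$, and we conclude by (\ref{eq:cell}) and (\ref{eq:cover}).
\end{proof}

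When $n$ is small we use adjunction, imposing one double point at a time.

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Let $n\ge2$ and keep the notation of Lemma \ref{le:lin}. Put $\G_j=\Sigma_j^\perp\subset H^0(\P^n,\mathcal O(d))$. This space has dimension $(s-j)(n+1)$, and $\G_{j+1}$ consists of the members of $\G_j$ singular at a general point. The system $\G_{s-1}$ gives a birational map to $\P^n$. Hence each $\G_j$ maps $\P^n$ birationally onto its image $X_j$.

Let $\phi:Z\to X_j$ be a smooth resolution of this map, and $H$ the pullback of the hyperplane class. Let $p_j=h^0(K_Z+H)$. As $Z$ is rational, $p_j$ is the geometric genus of a general hyperplane section of $X_j$. In particular $p_{s-1}=0$.

Let $c$ be a general form of degree $n+1$. If $cg\in\G_0$, then the pullback of $g$ to $Z$ vanishes on the fixed part of $\G_0$, so it gives a section of $K_Z+H$. Since $\G_0$ has codimension $\dim Y$,
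\begin{equation}\label{eq:p0}
p_0\ge\binom{d-1}n-\dim Y .
\end{equation}

Suppose that $j\le s-2$ and $p_j>0$. We claim that $p_{j+1}\ge p_j$ if $n\ge3$, and $p_{j+1}\ge p_j-1$ if $n=2$.

The divisor $K_Z+H$ would be negative on a covering family of lines, so $X_j$ is not covered by lines. By biduality its dual variety is a hypersurface, and a general tangent hyperplane $g$ cuts an ordinary double point at a general point $p\in Z$. Let $B\subset Z$ be the divisor of $g$, and let $q$ be any singular point of $B$. As $g$ is general, $q$ belongs to a family of singular points that dominates the dual variety. Differentiating $g(q)=0$ along this family gives $\dot g(q)=0$ for every tangent vector $\dot g$ to the dual variety. Thus $\phi(q)=\phi(p)$, and $q=p$. So $p$ is the only singular point of the connected divisor $B$.

For $n\ge3$ the divisor $B$ is normal, hence irreducible. For $n=2$ a reducible $B$ would be $B_1+B_2$ with $B_1\cdot B_2=1$. Both curves pass through a general point, so they are not lines, and $B_i^2=H\cdot B_i-1\ge1$. The Hodge index theorem then gives $B_i^2=1$ and $H^2=4$. But a surface of degree $4$ that spans at least a $\P^5$ has rational hyperplane sections, against $p_j>0$.

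Therefore, on the blow up of $p$ with exceptional divisor $E$, the strict transform of $B$ is smooth and irreducible. It is birational to a general hyperplane section of $X_{j+1}$. By adjunction $p_{j+1}=h^0(K_Z+H+(n-3)E)$, which proves the claim.

As $p_{s-1}=0$, for $n\ge3$ we get $p_0=0$, and (\ref{eq:p0}) is the desired bound. For $n=2$ we get $p_0\le s-1$. Since $\dim Y=\binom{d+2}2-3s$, inequality (\ref{eq:p0}) becomes $2s\le3d-1$.

For the lower bound let $2s\le d+1$, and write the summands as $\lambda_k(x_0+\tau_kx_1+\eta_kx_2)^d$. Let $Y$ be the linear space of forms that do not contain the monomials $x_0^{d-i}x_1^i$ for $i<2s$, nor $x_0^{d-1-i}x_1^ix_2$ for $i<s$. Modulo $Y$ we are given the sums $\sum\lambda_k\tau_k^i$ for $i<2s$ and $\sum\lambda_k\eta_k\tau_k^i$ for $i<s$. The former determine the pairs $(\lambda_k,\tau_k)$, by Sylvester's theorem on binary forms of degree $2s-1$. The latter are then a Vandermonde system for the $\eta_k$.
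\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Given a canonical form with $s$ free powers, take $F$ as in Proposition \ref{pro:bridge}. Its degree is $sw=w\dim(V/\Sigma)/m$. For fixed $d$ and large $n$, Theorem \ref{th:width} with $\beta=1$ forces
$$\frac sr=\frac{\dim V/\Sigma}N<\theta(1,d)=\frac{16}{27}\Big(1-\frac1e\Big)^{d-3}\le2\Big(\frac23\Big)^d .$$
This proves (i).

For (ii) take a sequence of pairs $(n,d)$ with $d\to\infty$. Passing to a subsequence, we may assume that $n$ is constant or tends to infinity. In the first case $\binom{d-1}n/N\to1$, and $s/r\to0$ by Theorem \ref{th:explicit}. In the second case Proposition \ref{pro:toric} gives $\limsup s/r\le1/\beta$ for every $\beta$.

The last assertion follows from (ii) for large $d$, and from (i) for each of the remaining degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tensor}]
Here $\dim X=a+b+c-2$ and $\bar m=3\sqrt[3]{abc}$. The convex function $m-\frac76\bar m$ of $(a,b,c)$ is negative at the vertices of the cube $[1,3]^3$. By homogeneity $m\le\frac76\bar m$ whenever $c\le3a$. The polynomial of Proposition \ref{pro:bridge} has therefore degree
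$$sw\ge w\,\frac{\dim V/\Sigma}{\frac76\bar m}.$$
For large $m$, Theorem \ref{th:width} gives $s\dim X<\theta(\frac76,3)\,abc$. Finally $\theta(\frac76,3)=\frac{2744}{3159}<\frac78$.
\end{proof}

\begin{remark}
We do not know the order of growth of $s(n,d)$ for fixed $d$, nor whether $s(n,3)=o(r)$. A bound that uses only the width of $F$ on $V$ cannot decide this. The polynomials of degree $D$ and width at most $m$ are the kernel of a linear map
$$\Sym^DV^*\to\Sym^{D-m-1}V^*\otimes\Sym^{d(m+1)}W^* .$$
For $m<D<2^{-d-1}N$ the source has larger dimension than the target. So for $\Sigma=0$ and fixed $d$ the bound in Theorem \ref{th:width} is sharp up to a constant factor.
\end{remark}

\end{document}
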